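# Tamagawa numbers of fibre spaces from local volumes

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction. Notations and conventions. 1. Arithmetic torsors. 2. Fibre spaces. References.

## Introduction

Let $Z$ be a Fano variety over a number field $F$. The conjectural asymptotic formula for the number of rational points of bounded height on $Z$ involves Peyre's Tamagawa number $\tau(Z)$, a regularized adelic volume of the closure of $Z(F)$. This number is multiplicative for products ([Pe]; see also [BT, §4.2]).

Chambert-Loir and Tschinkel [CLT1] study twisted products. A connected linear group $G$ acts on a variety $X$, and a $G$-torsor $T\to B$ defines a fibration $Y\to B$ with fibre $X$. An arithmetic structure on $T$ transports metrics from $X$ to $Y$. Their article culminates in the formula [CLT1, Théorème 2.5.5]
$$\tau(Y)=\tau(X)\,\tau(B).\tag{$*$}$$
To match the convergence factors on the two sides, they determine the Galois module $\operatorname{Pic}(Y_{\bar F})$. This uses the Picard scheme, linearizations of line bundles and a gluing argument.

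The proof given here computes no Picard group. By Fubini's theorem, the local volumes of $Y$ are the products of those of $X$ and $B$. An Abel summation (Lemma 2.4.3) shows that the local volumes alone determine the regularized total volume. The auxiliary hypotheses [CLT1, 2.2.1] on linearizations and torsion are then unnecessary.

The argument also shows that $(*)$ needs a correction. Equation (2.5.6) of [CLT1] treats the measure on a trivialized part of $Y$ as a product measure, whereas the measure on each fibre is translated by an element of $G$. This does not affect total volumes, but it can change the volume of the closure of $X(F)$. Theorem 2.4.5 gives the exact formula, with no extra hypothesis. Corollary 2.4.6 gives a necessary and sufficient condition for $(*)$ to hold for all adelic torsors. The condition is satisfied if $G$ or $X$ has weak approximation.

Under the hypotheses written in [CLT1, §2.5], which allow flat models, $(*)$ can fail (§2.5). In the counterexample, the model of $X$ can be taken either regular and projective, or smooth with all local points integral. If one requires a model that is both smooth and proper over the whole ring of integers, I do not know whether the condition is automatic. In that case too, I prove $(*)$ only under the condition.

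Two other theorems of [CLT1] are proved in full along the way. The exact sequence for $\operatorname{Pic}(Y)$ gets a shorter proof under weaker hypotheses, by restriction to a single fibre (§2.2). The description of heights on the fibres by adelic torsion is in §2.3; there the argument is that of [CLT1], in other notation.

The constructions, and the idea of integrating over a trivializing open set, come from [CLT1]. They are taken up in a motivic setting in [Fa], and I know of no other proof of $(*)$ for twisted products. Reading cohomological information from local volumes goes back to Weil, and is used notably by Batyrev [Ba]. Lemma 2.2.2 is classical (compare [Ha, III, Exercise 12.6]). The torus and the Hilbert symbol of §2.5 are taken from Colliot-Thélène [C].

## Notations and conventions

Except in §2.2, $F$ is a number field. At a finite place $v$, the ring of integers of $F_v$ is $\mathfrak o_v$ and its residue field has $q_v$ elements. At an infinite place, put $q_v=1$.

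For $Z$ proper over $F$, we write $\overline{Z(F)}$ for the closure of $Z(F)$ in $Z(\mathbf A_F)=\prod_vZ(F_v)$. For an algebraic group $G$, we give $G_\Pi=\prod_vG(F_v)$ the product topology and write $\overline{G(F)}$ for the closure of $G(F)$ in it. The subgroup $G(\mathbf A_F)$ is dense in $G_\Pi$. *Weak approximation* means that the rational points are dense in the product over all places.

Torsors are right torsors and, as in [CLT1], are locally trivial for the Zariski topology. A point of a torsor is called a *frame*.

## 1. Arithmetic torsors

### 1.1. Definitions

**Situation 1.1.1.** Let $G$ be a connected linear group over $F$. Let $\mathbf K=\prod K_v$ be a compact subgroup of $G(\mathbf A_F)$, where $K_v$ is the group of integral points of a model for almost all $v$. Let $T$ be a $G$-torsor over a proper $F$-scheme $B$.

**Definition 1.1.2** (cf. [CLT1, 1.1.6]). An *adelic structure* on $T$ is a family of continuous sections of the maps $T(F_v)/K_v\to B(F_v)$, given for almost all $v$ by the integral points of a model. The frames in the selected $K_v$-orbits are called *unit frames*.

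**1.1.3. Arithmetic torsors.** Let $\mathscr G$ be a flat linear model of $G$, and $\mathscr B$ a proper flat model of $B$, over $\mathfrak o_F$. An *arithmetic torsor* is a $\mathscr G$-torsor $\mathscr T\to\mathscr B$ together with, for each $\sigma:F\to\mathbf C$, a continuous reduction of $\mathscr T_\sigma(\mathbf C)$ to a maximal compact subgroup $K_\sigma$. These data must be compatible with complex conjugation.

An arithmetic torsor has an adelic structure. For finite $v$, take $K_v=\mathscr G(\mathfrak o_v)$, with unit frames $\mathscr T(\mathfrak o_v)$. There is one above each $b\in\mathscr B(\mathfrak o_v)=B(F_v)$, because $\mathfrak o_v$ is local.

For infinite $v$, take $K_v=K_\sigma\cap G(F_v)$, with unit frames the $F_v$-points of the reduction. These exist at a real place too. Indeed, given a real frame $t$, the Levi and polar decompositions write the selected orbit as $thK_\sigma$ for a unique $h\in R_u(G)(\mathbf C)\exp(i\operatorname{Lie}K_\sigma)$. Conjugation preserves both this set and the orbit, so $h$ is real.

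### 1.2. Properties

**Lemma 1.2.1.** *Let $b\in B(F)$ and $t\in T_b(F)$. Choose unit frames $u_v$ above $b$ and write $t=u_vg_v$. Then $\mathbf g=(g_v)$ lies in $G(\mathbf A_F)$, and its class in $\mathbf K\backslash G(\mathbf A_F)/G(F)$ does not depend on the choices.*

*Proof.* The frame $t$ is integral at almost all places, and there $g_v\in K_v$. Changing the $u_v$ multiplies $\mathbf g$ on the left by an element of $\mathbf K$. Changing $t$ multiplies it on the right by an element of $G(F)$. ∎

Up to the exchange of left and right, this is the definition of the *class of $T_b$* in [CLT1, 1.2.6].

## 2. Fibre spaces

### 2.1. Constructions

Let $G$ act on a scheme $X$. Let $\pi:Y=T\times^GX\to B$ be the quotient of $T\times X$ by $(tg,x)\sim(t,gx)$. A $G$-linearized line bundle $\lambda$ on $X$ gives a line bundle $\vartheta(\lambda)=T\times^G\lambda$ on $Y$. The same constructions apply to models.

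A frame $t$ above $b$, with values in any scheme, defines an isomorphism $\varphi_t:x\mapsto[t,x]$ from $(X,\lambda)$ to the fibre of $(Y,\vartheta(\lambda))$ above $b$. It satisfies
$$\varphi_{tg}=\varphi_t\circ g.\tag{2.1.1}$$
In particular, a section of $T$ over an open set $U$ identifies $\pi^{-1}(U)$ with $U\times X$.

If $X$ and $B$ are smooth, transport of differential forms by the $\varphi_t$ identifies $\vartheta(\omega_X)$ with $\omega_{Y/B}$. Hence
$$\omega_Y=\vartheta(\omega_X)\otimes\pi^*\omega_B.\tag{2.1.2}$$

For a character $\chi\in X^*(G)$, let $\iota(\chi)$ be the trivial line bundle on $X$ linearized by $\chi$. Let $\eta(\chi)$ be the line bundle on $B$ associated with $T$ and $\chi$. Then $\vartheta(\iota(\chi))=\pi^*\eta(\chi)$, since both are $T\times^G(X\times\mathbf A^1)$.

### 2.2. Picard group

This subsection is not used in the rest of the paper. Here $F$ is any field.

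**Hypotheses 2.2.1.** The scheme $X$ is proper and geometrically integral, with $\mathrm H^1(X,\mathscr O_X)=0$. The base $B$ is any connected $F$-scheme.

Then $\mathrm H^0(X,\mathscr O_X)=F$, so $\pi_*\mathscr O_Y=\mathscr O_B$. By the projection formula, $\pi^*$ is injective on Picard groups.

**Lemma 2.2.2.** *A line bundle $M$ on $Y$ which is trivial on one fibre comes from $B$.*

*Proof.* We show that the set $B_0$ of points $b$ with $M_b$ trivial is closed, and that $M$ is trivial above a neighbourhood of each point of $B_0$. Both claims are local on $B$, so take $B=\operatorname{Spec}A$ and $Y=B\times X$. Since $M$ descends to a finitely generated subalgebra, we may assume that $A$ is noetherian.

The bundle $M_b$ is trivial exactly when $M_b$ and $M_b^{-1}$ both have nonzero sections. So $B_0$ is closed, by semicontinuity. If $b\in B_0$, then $\mathrm H^1(Y_b,M_b)=0$. By the base change theorem [Mu, §5], this makes $\pi_*M\otimes\kappa(b)\to\mathrm H^0(Y_b,M_b)$ surjective. A generator of $M_b$ therefore extends above a neighbourhood of $b$. As $\pi$ is proper, it generates $M$ above a smaller one.

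By connectedness $B_0=B$. Thus $\pi_*M$ is invertible and $\pi^*\pi_*M\to M$ is an isomorphism, both facts being local on $B$. ∎

**Theorem 2.2.3.** *Assume 2.2.1, that $B(F)\ne\emptyset$, and that every line bundle on $X$ is $G$-linearizable. Then the following sequence is exact:*
$$0\to X^*(G)\xrightarrow{(\iota,-\eta)}\operatorname{Pic}^G(X)\oplus\operatorname{Pic}(B)\xrightarrow{\vartheta\otimes\pi^*}\operatorname{Pic}(Y)\to0.$$

*Proof.* A linearization of $\mathscr O_X$ is a unit on $G\times X$ satisfying the cocycle condition. This unit comes from $G$, so it is a character. The automorphisms of $\mathscr O_X$ are scalars and do not change it. Hence $\iota$ identifies $X^*(G)$ with the kernel of $\operatorname{Pic}^G(X)\to\operatorname{Pic}(X)$. The sequence is a complex by §2.1.

Fix $t\in T(F)$. If $\vartheta(\lambda)\otimes\pi^*\alpha$ is trivial, pulling back by $\varphi_t$ shows that $\lambda=\iota(\chi)$ for some $\chi$. Then $\alpha=\eta(\chi)^{-1}$, because $\pi^*$ is injective.

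Finally, given $M$ on $Y$, choose a linearization of $\lambda=\varphi_t^*M$. The bundle $M\otimes\vartheta(\lambda)^{-1}$ is trivial on one fibre, so it comes from $B$. ∎

This contains [CLT1, Théorème 2.2.4]. Connectedness of $B$ is tacit there: the statement fails when $B$ consists of two points and $X=\mathbf P^1$.

### 2.3. Torsion of adelic metrics

From now on $X$ is proper and $T$ has an adelic structure.

**Construction 2.3.1.** Let $\lambda$ be a linearized line bundle with a $\mathbf K$-invariant adelic metric. Give $\vartheta(\lambda)$ the metrics for which $\varphi_u$ is an isometry whenever $u$ is a unit frame. They are well defined by (2.1.1), and continuous by 1.1.2.

For an arithmetic torsor and a linearized hermitian line bundle on a model of $X$, these are the metrics of [CLT1]. At infinite places this is their definition. At finite places, $\varphi_u$ is an isomorphism of models over $\mathfrak o_v$, hence an isometry for the model metrics. In general this last argument applies at almost all places, so the metric on $\vartheta(\lambda)$ is adelic.

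**Theorem 2.3.2** ([CLT1, Théorème 2.4.8]). *Let $t$ be a rational frame above $b\in B(F)$, and let $\mathbf g$ be the representative of the class of $T_b$ given by Lemma 1.2.1. Then $\varphi_t^*\vartheta(\lambda)$ is $\lambda$ with the twisted metric $\ell\mapsto\|g_v\ell\|_v$.*

*Proof.* We have $\|\varphi_t(\ell)\|_v=\|\varphi_{u_v}(g_v\ell)\|_v=\|g_v\ell\|_v$. ∎

The same computation holds for any frame $t=u_vg_v$ in $T(F_v)$.

### 2.4. Tamagawa numbers

**Hypotheses 2.4.1.** The variety $Z$ is smooth, proper and geometrically integral, $\mathrm H^1(Z,\mathscr O_Z)=\mathrm H^2(Z,\mathscr O_Z)=0$, and $Z(F)$ is Zariski dense. The bundle $\omega_Z$ carries an adelic metric.

**2.4.2. Definition.** The measure $\mu_{Z,v}$ on $Z(F_v)$ is locally $|\xi|_v/\|\xi\|_v$, where $\xi$ generates $\omega_Z$. Let $m_v(Z)>0$ be its mass, and put $\nu_{Z,v}=\mu_{Z,v}/m_v(Z)$. Let $\nu_Z=\bigotimes_v\nu_{Z,v}$, a probability measure on $Z(\mathbf A_F)$.

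Let $\Sigma$ be a large finite set of places containing the infinite ones. Let $L_\Sigma(s)=\prod_{v\notin\Sigma}L_v(s)$ be the partial Artin $L$-function of $\operatorname{Pic}(Z_{\bar F})_{\mathbf Q}$, and $r$ the order of its pole at $1$. Peyre's definition rests on the convergence
$$\sum_{v\notin\Sigma}\bigl|\log\bigl(m_v(Z)/L_v(1)\bigr)\bigr|<\infty,$$
a consequence of the theorems of Weil and Deligne ([Pe, §2.2]; see also [CLT2, §1.1]). The total volume and the Tamagawa number are
$$V(Z)=\lim_{s\to1}(s-1)^rL_\Sigma(s)\prod_{v\in\Sigma}m_v(Z)\prod_{v\notin\Sigma}\frac{m_v(Z)}{L_v(1)},\qquad \tau(Z)=V(Z)\,\nu_Z\bigl(\overline{Z(F)}\bigr).$$
Note that $0<V(Z)<\infty$.

**Lemma 2.4.3.** *As $s\to1^+$,*
$$\prod_v m_v(Z)^{\,q_v^{1-s}}\sim V(Z)\,(s-1)^{-r}.$$

*Proof.* For $v\notin\Sigma$, the eigenvalues of Frobenius are roots of unity. If $a_v$ is their sum, then $\log L_v(s)=a_vq_v^{-s}+O(q_v^{-2})$, uniformly for $s\ge1$. Therefore
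$$q_v^{1-s}\log m_v(Z)-\log L_v(s)=q_v^{1-s}\log\frac{m_v(Z)}{L_v(1)}+O(q_v^{-2}).$$
The sum over $v\notin\Sigma$ converges uniformly for $s\ge1$, so it is continuous at $s=1$. Exponentiating gives the result. ∎

**Lemma 2.4.4.** *Let $U\subset Z$ be open and nonempty, and let $\Omega=\prod_vU(F_v)$. Then $\nu_Z(\Omega)=1$, and the closure of $U(F)$ in $\Omega$ is $\overline{Z(F)}\cap\Omega$.*

*Proof.* Each set $(Z\setminus U)(F_v)$ is null, and there are countably many places. For the second claim, fix one place $w$. The condition $z_w\in U(F_w)$ defines an open neighbourhood of $\Omega$ in $Z(\mathbf A_F)$, and the rational points in it are those of $U$. ∎

Now suppose that $X$ and $B$ satisfy 2.4.1, and that the metric on $\omega_X$ is $\mathbf K$-invariant. Metrize $\omega_Y$ by (2.1.2) and 2.3.1.

Choose a section $t$ of $T$ over a nonempty open set $U\subset B$, and use it to identify $\pi^{-1}(U)$ with $U\times X$. For $b\in U(F_v)$, write $t(b)=u\,g_v(b)$ with $u$ a unit frame. For $b=(b_v)\in\Omega=\prod_vU(F_v)$, put $\mathbf g(b)=(g_v(b_v))\in G_\Pi$. This element is well defined up to left multiplication by $\mathbf K$, which preserves $\nu_X$.

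**Theorem 2.4.5.** *The variety $Y$ satisfies 2.4.1. One has $V(Y)=V(X)V(B)$, and*
$$\tau(Y)=V(X)V(B)\int_{\overline{B(F)}\cap\Omega}\nu_X\bigl(\mathbf g(b)\,\overline{X(F)}\bigr)\,d\nu_B(b).$$

*Proof.* Being locally a product over $B$, the variety $Y$ is smooth, proper and geometrically integral. For the same reason $\pi_*\mathscr O_Y=\mathscr O_B$ and $R^1\pi_*\mathscr O_Y=R^2\pi_*\mathscr O_Y=0$. The Leray spectral sequence gives the required vanishing, and $U(F)\times X(F)$ is Zariski dense.

By (2.1.2), the density of $\mu_{Y,v}$ at $(b,x)$ is the density of $\mu_{B,v}$ at $b$, times the density at $x$ defined by the metric of the fibre. By §2.3, that metric is the pullback by $g_v(b)$ of the metric of $\omega_X$. Fubini's theorem and the change of variables $x\mapsto g_v(b)x$ give
$$\mu_{Y,v}(A\times E)=\int_A\mu_{X,v}\bigl(g_v(b)E\bigr)\,d\mu_{B,v}(b)$$
for Borel sets $A\subset U(F_v)$ and $E\subset X(F_v)$.

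Taking $A=U(F_v)$ and $E=X(F_v)$ yields $m_v(Y)=m_v(X)\,m_v(B)$. The left side of Lemma 2.4.3 is thus multiplicative, and so $V(Y)=V(X)V(B)$.

Dividing the local formulas by the masses and multiplying them gives
$$\nu_Y(A\times E)=\int_A\nu_X\bigl(\mathbf g(b)E\bigr)\,d\nu_B(b)$$
for product sets $A\subset\Omega$ and $E\subset X(\mathbf A_F)$ restricted at finitely many places. By the monotone class theorem, this formula and the measurability of its integrand extend to all Borel sets $A$ and $E$.

Take $A=\overline{B(F)}\cap\Omega$ and $E=\overline{X(F)}$. By Lemma 2.4.4 for $U\subset B$, the set $A\times E$ is the closure of $U(F)\times X(F)$ in $\Omega\times X(\mathbf A_F)$. By the same lemma for $U\times X\subset Y$, it differs from $\overline{Y(F)}$ by a null set. ∎

**Corollary 2.4.6.** *Fix $G$, $\mathbf K$, $X$ and the metric on $\omega_X$. The following are equivalent:*

1. *$\nu_X\bigl(\mathbf g\,\overline{X(F)}\bigr)=\nu_X\bigl(\overline{X(F)}\bigr)$ for all $\mathbf g\in G_\Pi$;*
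2. *$\tau(Y)=\tau(X)\tau(B)$ for every $B$ satisfying 2.4.1 and every adelic torsor on $B$.*

*They hold if $G$ or $X$ has weak approximation.*

*Proof.* The theorem shows that (1) implies (2). Condition (1) is clear if $\overline{X(F)}=X(\mathbf A_F)$. The group $\overline{G(F)}$ preserves $\overline{X(F)}$ by continuity, so (1) also holds if $\overline{G(F)}=G_\Pi$.

Conversely, assume (2). For $\mathbf g\in G(\mathbf A_F)$, take $B=\operatorname{Spec}F$ and $T=G$, with unit frames $g_v^{-1}K_v$. The theorem gives (1) for this $\mathbf g$. By a theorem of Sansuc [Sa, §3], $\overline{G(F)}$ has finite index in $G_\Pi$ for every connected linear group $G$, and is therefore open. Hence $G_\Pi=G(\mathbf A_F)\,\overline{G(F)}$, and (1) follows. ∎

### 2.5. Examples

**2.5.1. Rational groups and fibres.** Smooth $F$-rational varieties have weak approximation. So $(*)$ holds for every $X$ when $G$ is a split torus, $\operatorname{GL}(d)$ or a vector group, as in the examples of [CLT1, §2.7]. It holds for every $G$ when $X$ is $F$-rational.

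**Proposition 2.5.2.** *Over $\mathbf Z$, there exist a regular projective model $\mathscr X$ of a smooth toric variety, a smooth affine group scheme $\mathscr G$ with connected fibres acting on it, and an arithmetic $\mathscr G$-torsor on $\mathscr B=\operatorname{Spec}\mathbf Z$, for which $\tau(Y)<\tau(X)\tau(B)$.*

At finite places, the metrics are those of the relative dualizing sheaf. All $\mathbf Z_p$-points of a regular model lie in its smooth locus [BLR, 3.1/2]. That locus is therefore a smooth $\mathscr G$-stable model defining the same metrics.

*Proof.* The plan is to concentrate the measure near one point at two places, and then to translate $\overline{X(\mathbf Q)}$ away from that point.

*The torus.* Let $G$ be the five-dimensional torus $n_1n_2n_3=1$, where $n_1,n_2,n_3$ are the norm forms of $\mathbf Q(\sqrt{-3})$, $\mathbf Q(\sqrt5)$ and $\mathbf Q(\sqrt{-15})$. The Hilbert symbol $\chi_v=(n_1,5)_v$ is a continuous character of $G(\mathbf Q_v)$. We have
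$$(n_1,-3)_v=(n_2,5)_v=(n_3,-15)_v=1,$$
whence $\chi_v=(n_1,-15)_v=(n_3,-3)_v$. For $v\ne3,5$, one of $5,-15,-3$ is a square in $\mathbf Q_v$, so $\chi_v=1$. By Hilbert reciprocity, $\chi_3\chi_5=1$ on $\overline{G(\mathbf Q)}$.

The point $\gamma=(\sqrt{-3},\,5+2\sqrt5,\,1/\sqrt{-15})$ lies in $G(\mathbf Q)$, and $\chi_3(\gamma)=(3,5)_3=-1$. Let $\mathbf g$ be the adele equal to $\gamma$ at $3$ and to $1$ elsewhere.

Being open, $\overline{G(\mathbf Q)}$ contains a product $H_3\times H_5\times H'$ of open subgroups of $G(\mathbf Q_3)$, $G(\mathbf Q_5)$ and $\prod_{v\ne3,5}G(\mathbf Q_v)$. Necessarily $\chi_p=1$ on $H_p$.

*A regular model.* Put $L=\mathbf Q(\sqrt{-3},\sqrt5)$ and $\Gamma=\operatorname{Gal}(L/\mathbf Q)$. The cocharacter lattice of $G$ has a smooth projective $\Gamma$-invariant fan [CHS]. Let $W$ be the associated toric scheme over $\mathfrak o_L$, with its semilinear action of $\Gamma$.

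The only nontrivial inertia groups of primes of $L$ are generated by involutions $\sigma_3$ and $\sigma_5$. The fixed scheme of $\sigma_p$ in $W$ lies above $p$, where $2$ is invertible. At a fixed point we can thus choose regular parameters which are eigenvectors of $\sigma_p$. Those with eigenvalue $-1$ define the fixed scheme, which is therefore regular.

Blow up these two disjoint $\Gamma$-stable subschemes. On the resulting regular scheme $W'$, the fixed scheme of $\sigma_p$ is a divisor, locally $x=0$ with $\sigma_px=-x$. A local ring $R$ along it equals $R^{\sigma_p}\oplus xR^{\sigma_p}$. It is free over $R^{\sigma_p}$, which is thus regular. Étale locally, $\mathscr X_0=W'/\Gamma$ is the quotient of $W'$ by an inertia group, so it is regular.

The scheme $\mathscr X_0$ is projective and flat over $\mathbf Z$. Its generic fibre $X$ is a smooth equivariant compactification of $G$, and satisfies 2.4.1. Fix a hermitian metric on $\omega_X$ invariant under conjugation and under the maximal compact subgroup of $G(\mathbf C)$.

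*Concentration of the measure.* Obtain $\mathscr X_{n+1}$ from $\mathscr X_n$ by blowing up the reductions modulo $3$ and $5$ of the point $1\in G(\mathbf Q)$. These models are regular and projective, and the measures at $v\neq3,5$ do not depend on $n$.

For $p=3,5$, take étale coordinates $x_1,\dots,x_5$ on $\mathscr X_0$ vanishing along the section $1$. The residue disc of $1$ in $\mathscr X_n$ is $D_n=(p^{n+1}\mathbf Z_p)^5$, with measure $p^{5n}|dx|$. The next blow-up raises the mass of $D_n$ from $p^{-5}$ to $1$ and changes nothing outside $D_n$. Since $D_n\subset H_p$ for large $n$, we get $\nu_{X,p}(H_p)\to1$. Consequently
$$\liminf_{n\to\infty}\nu_X\bigl(\overline{X(\mathbf Q)}\bigr)\ge\Bigl(\bigotimes_{v\ne3,5}\nu_{X,v}\Bigr)(H')>0.$$
On the other hand, by Lemma 2.4.4, $\mathbf g\,\overline{X(\mathbf Q)}$ agrees up to a null set with $\mathbf g\,\overline{G(\mathbf Q)}$, on which $\chi_3\chi_5=-1$. Hence
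$$\nu_X\bigl(\mathbf g\,\overline{X(\mathbf Q)}\bigr)\le1-\nu_{X,3}(H_3)\,\nu_{X,5}(H_5)\longrightarrow0.$$
Take $\mathscr X=\mathscr X_n$, with $n$ so large that $\nu_X(\mathbf g\,\overline{X(\mathbf Q)})<\nu_X(\overline{X(\mathbf Q)})$.

*The group scheme.* The torus $G$ is coflasque [C, Proposition 3.1], that is, its Picard group vanishes over every algebraic extension of $\mathbf Q$. Over each such field, every line bundle on $X$ comes from a boundary divisor and is thus linearizable. In particular $X$ also satisfies the hypotheses [CLT1, 2.2.1].

Choose a very ample $\mathscr L$ on $\mathscr X$ and linearize its generic fibre. The schematic closure of $G$ in $\operatorname{GL}(\mathrm H^0(\mathscr X,\mathscr L))$ is flat and affine. It acts on $\mathscr X$, by flatness. It is smooth with connected fibres outside finitely many primes.

At each of those primes, finitely many dilatations make it a smooth group scheme [BLR, 7.1/5]. One more dilatation, centred at the identity of the special fibre, turns that fibre into an affine space. Dilatations along subgroups are affine homomorphisms and do not change the generic fibre [BLR, §3.2]. This gives $\mathscr G$.

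*The torsor.* Let $S'\subset\operatorname{Spec}\mathbf Z$ be an open neighbourhood of $3$ such that $\gamma\in\mathscr G(S'\setminus\{3\})$. Glue the trivial torsors on $\operatorname{Spec}\mathbf Z[1/3]$ and $S'$, with respective sections $t$ and $u$, by $t=u\gamma$. Declare $t$ to be a unit frame at infinity. This arithmetic torsor is Zariski locally trivial and has class $\mathbf g$. Since $V(B)=\tau(B)=1$, Theorem 2.4.5 gives
$$\tau(Y)=V(X)\,\nu_X\bigl(\mathbf g\,\overline{X(\mathbf Q)}\bigr)<\tau(X)\,\tau(B).\qquad∎$$

Pulling this torsor back to $\mathbf P^d_{\mathbf Z}$ gives counterexamples with a base of any dimension.

## References

[Ba] V. Batyrev, *Birational Calabi–Yau $n$-folds have equal Betti numbers*, London Math. Soc. Lecture Note Ser. 264 (1999).

[BT] V. Batyrev, Yu. Tschinkel, *Tamagawa numbers of polarized algebraic varieties*, Astérisque 251 (1998); arXiv:alg-geom/9712002.

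[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron models*, Springer, 1990.

[CLT1] A. Chambert-Loir, Yu. Tschinkel, *Torseurs arithmétiques et espaces fibrés*, arXiv:math/9901006. Numbers refer to this version.

[CLT2] A. Chambert-Loir, Yu. Tschinkel, *Igusa integrals and volume asymptotics in analytic and adelic geometry*, Confluentes Math. 2 (2010); arXiv:0909.1568.

[C] J.-L. Colliot-Thélène, *Groupe de Brauer non ramifié d'espaces homogènes de tores*, J. Théor. Nombres Bordeaux 26 (2014); arXiv:1210.3644.

[CHS] J.-L. Colliot-Thélène, D. Harari, A. Skorobogatov, *Compactification équivariante d'un tore (d'après Brylinski et Künnemann)*, Expo. Math. 23 (2005).

[Fa] L. Faisant, *Motivic distribution of rational curves and twisted products of toric varieties*, arXiv:2302.07339.

[Ha] R. Hartshorne, *Algebraic geometry*, Springer, 1977.

[Mu] D. Mumford, *Abelian varieties*, Oxford University Press, 1970.

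[Pe] E. Peyre, *Hauteurs et mesures de Tamagawa sur les variétés de Fano*, Duke Math. J. 79 (1995).

[Sa] J.-J. Sansuc, *Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres*, J. reine angew. Math. 327 (1981).
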